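\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\nr}{\mathrm{nr}}

\title[Swan's obstruction over algebraically closed fields]{Swan's obstruction and the Noether Problem over algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every algebraically closed field of odd characteristic, including $\overline{\F}_p$, we construct infinitely many finite group schemes whose classifying spaces are stable retracts of one another, but are pairwise not stably birational. This follows from a classification theorem. For each finite group $\Gamma$ there is a finite group scheme $G$ with component group $\Gamma$ such that, for diagonalizable $\Gamma$-groups $A$, the stable birational type of $B(A\rtimes G)$ determines and is determined by the flasque class of $A$, up to $\on{Aut}(\Gamma)$. The proof recovers a Galois cover from an unramified differential form.
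\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an affine group scheme of finite type over a field $k$, and let $V$ be a generically free representation of $G$. The stable birational type of $V/G$ depends only on $G$, and we denote it by $BG$. The Noether Problem \cite{Noe} concerns the rationality of $V/G$. Its two usual variants ask whether $BG$ is stably rational, and whether it is retract rational.

Over $\Q$ the two variants have different answers. Swan \cite{Swan} and Voskresenskii (see \cite{Vos}) proved that $B(\Z/47\Z)$ is not stably rational, while by Saltman \cite{Sal2} it is retract rational. The obstruction is the class of a non-principal ideal in a cyclotomic ring. It is a special case of the flasque class of a Galois lattice \cite{CTS}. The same obstruction underlies Lenstra's solution of the problem for abelian groups \cite{Len}, and Scavia's study of both variants for the torsion subgroups of tori \cite{Sca}.

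When $k$ is algebraically closed, there is no Galois group to act. The counterexamples of Saltman \cite{Sal1}, and the recent infinitesimal ones of Erol and Valloni \cite{EV}, are detected by unramified Brauer classes and unramified differential forms. These invariants do not change under a fibration with retract rational generic fiber, so they cannot see a phenomenon like Swan's. Gong, Liang and Xu \cite{GLX} have recently found a retract rational complex sixfold which is not stably rational. Their proof degenerates a variety depending on a transcendental parameter, and does not apply to classifying spaces, or to varieties over $\overline{\F}_p$.

We show that, for suitable finite group schemes over an algebraically closed field, the flasque class is nonetheless an invariant of the stable birational type of the classifying space.

Say that a variety $X$ is a \emph{stable retract} of $X'$ if, for some $m$, there is a dominant rational map $X'\times\A^m\dashrightarrow X$ whose generic fiber has a dense set of rational points. The identity of $X$ then factors rationally through any dense open subset of $X'\times \A^m$. This relation depends only on the stable birational types of $X$ and $X'$. If a finite group $\Gamma$ acts on a diagonalizable $k$-group $A$ of finite type, we write $\rho(A)$ for its flasque class. See Section \ref{prelim} for the definition of $\rho(A)$ and of the relation $\leq$.

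\begin{thm}\label{classify}
Let $k$ be an algebraically closed field of characteristic $p>2$, and let $\Gamma$ be a finite group. There exists a finite $k$-group scheme $G$ with $G/G^0=\Gamma$ such that the following holds for all diagonalizable $k$-groups $A$, $A'$ with an action of $\Gamma$.
\begin{enumerate}[label=(\alph*)]
\item The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $B(A'\rtimes G)$ is stably birational to $B(A\rtimes G)$;
\item $B(A'\rtimes G)$ is stably birational to $B(A\rtimes G)\times Z$ for some variety $Z$;
\item $\rho(A')=\sigma^*\rho(A)$ for some $\sigma\in\on{Aut}(\Gamma)$.
\end{enumerate}
\item $B(A\rtimes G)$ is a stable retract of $B(A'\rtimes G)$ if and only if $\sigma^*\rho(A)\leq\rho(A')$ for some $\sigma\in\on{Aut}(\Gamma)$.
\end{enumerate}
\end{thm}

All rational maps here are over $k$. They are not assumed to respect the projections to $BG$. Swan's example, and the $5$-torsion of a norm one torus, now give the following.

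\begin{thm}\label{examples}
Let $k$ be an algebraically closed field of characteristic $p>2$.
\begin{enumerate}[label=(\alph*)]
\item There is a finite $k$-group scheme $G$ acting on $\mu_{47}$ such that $BG$ and $B(\mu_{47}\rtimes G)$ are stable retracts of each other, but are not stably birational.
\item There are finite $k$-group schemes $G_0,G_1,G_2,\dots$ such that $BG_m$ is a stable retract of $BG_n$ for all $m,n$, and no two of the $BG_m$ are stably birational.
\end{enumerate}
In both cases, none of the spaces is stably birational to the product of another one with a variety.
\end{thm}

To our knowledge, these are the first examples separating the two relations for classifying spaces over an algebraically closed field. We do not settle the stronger question of whether a retract rational $BG$ over such a field must be stably rational. Our groups are non-reduced, their classifying spaces are not retract rational, and we prove nothing in characteristic $0$ or $2$.

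The group $G$ is a wreath product $H^\Gamma\rtimes\Gamma$, where $H$ is one of the groups of Erol and Valloni. Their theorem provides an unramified $5$-form on $BH$; the use of such forms in rationality questions goes back to Koll\'ar \cite{Kol}. The new step is Proposition \ref{cover}. The sum of the $|\Gamma|$ copies of this form descends to $BG$, and the cover $BH^\Gamma\to BG$ can be recovered from it, as the cover on which its summands are defined. Every stable birational equivalence is therefore $\Gamma$-equivariant on the covers, and Swan's argument with units applies. In \cite{GLX} a Galois action is likewise made intrinsic, but by means of a curve of genus greater than one in a special fiber.

\section{Preliminaries}\label{prelim}

From now on $k$ is algebraically closed of characteristic $p>2$, varieties are integral, and $\Gamma$ is a finite group.

We recall some facts on $\Gamma$-lattices from \cite[\S\S 1--2]{CTS}. Every lattice $M$ has a resolution
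\[0\to M\to P\to C\to 0\]
with $P$ permutation and $C$ flasque. We have $\on{Ext}^1_\Gamma(C,Q)=0$ for every permutation lattice $Q$. The class $\rho(M)$ of $C$, up to adding permutation lattices, depends only on $M$ and is additive on direct sums. If $M\subseteq M_1$ and $M_1/M$ is permutation, then $\rho(M)=\rho(M_1)$. Two tori split by a Galois extension with group $\Gamma$ are stably birational if and only if their character lattices have the same flasque class.

We write $\rho\leq\rho'$ if $\rho'=\rho+\rho''$ for some flasque class $\rho''$. Thus $0\leq\rho$ always holds, and $\rho\leq0$ means that $\rho$ is invertible.

If $\Gamma$ acts on a diagonalizable group $A$ with character module $\hat A$, choose an exact sequence
\begin{equation}\label{pres}
0\to M\to P\to\hat A\to0
\end{equation}
with $P$ permutation, and set $\rho(A):=\rho(M)$. Comparing two presentations through their fiber product over $\hat A$ shows that this is well defined. We write $T_M:=\on{Spec}k[M]$ for the split torus with $\Gamma$-action whose character lattice is $M$.

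The next lemma is the standard argument behind Saltman's criterion for the retract rationality of tori \cite{Sal2}.

\begin{lemma}\label{summand}
Let $M\to N\to M_1$ be homomorphisms of $\Gamma$-lattices whose composite is injective with permutation cokernel. Then $\rho(M)\leq\rho(N)$.
\end{lemma}

\begin{proof}
Choose flasque resolutions $0\to N\to P'\to C'\to0$ and $0\to M_1\to P\to C_1\to0$, and put $C:=P/M$. The projection $C\to C_1$ has permutation kernel, so it splits and $C$ is flasque. By the vanishing of $\on{Ext}^1$, the map $M\to N\to P'$ extends to $f:P\to P'$, and $N\to M_1\to P$ extends to $g:P'\to P$. These induce maps $C\to C'\to C_1$. Since $\on{id}-gf$ vanishes on $M$, it induces a map $C\to P$. Hence the projection $C\to C_1$ factors through $C'\oplus P$. As it has a section, $C_1$ is a direct summand of $C'\oplus P$.
\end{proof}

For a smooth variety $U$, let $\Lambda(U):=k[U]^\times/k^\times$. This is a lattice, and $\Lambda(U\times U')=\Lambda(U)\oplus\Lambda(U')$ by Rosenlicht's lemma. Suppose that $\Gamma$ acts on $U$, that $V\subseteq U$ is a dense $\Gamma$-stable open subset, and that every prime divisor contained in $U\setminus V$ is principal. Taking divisors gives an exact sequence
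\begin{equation}\label{units}
0\to\Lambda(U)\to\Lambda(V)\to Q\to0
\end{equation}
with $Q$ permutation. In particular $\rho(\Lambda(U))=\rho(\Lambda(V))$. This is the idea of \cite{Swan}.

Let $K/k$ be a finitely generated field extension. A form in $\Omega^j_{K/k}$ is \emph{unramified} if it belongs to $\Omega^j_{R/k}$ for every divisorial valuation ring $R$ of $K/k$. We denote the space of such forms by $\Omega^j_\nr(K)$. They are regular on every smooth model of $K$, and they remain unramified under pullback to any finitely generated extension of $K$; see \cite[Lemmas 2.2 and 2.3]{EV}.

\begin{lemma}\label{trace}
Let $E/F$ be a finite separable extension of finitely generated fields over $k$. The trace $\Omega^j_{E/k}=E\otimes_F\Omega^j_{F/k}\to\Omega^j_{F/k}$ maps $\Omega^j_\nr(E)$ to $\Omega^j_\nr(F)$.
\end{lemma}

\begin{proof}
Let $R$ be a divisorial valuation ring of $F$, and $S$ its integral closure in $E$. Both rings are essentially smooth over $k$, with $\Omega^1$ free of the same rank $n$. The map $R\to S$ is a finite flat local complete intersection, so its K\"ahler and Dedekind differents agree \cite[\S 10]{Kunz}. Hence the trace maps $\Omega^n_{S/k}$ into $\Omega^n_{R/k}$.

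If $\omega\in\Omega^j_\nr(E)$, then $\omega\in\Omega^j_{S/k}$. For every $\xi\in\Omega^{n-j}_{R/k}$ we obtain
\[\on{Tr}(\omega)\wedge\xi=\on{Tr}(\omega\wedge\xi)\in\Omega^n_{R/k}.\]
The wedge pairing over $R$ is perfect, so $\on{Tr}(\omega)\in\Omega^j_{R/k}$.
\end{proof}

For a commutative $k$-algebra $R$ and $a,b\in R$, consider the Azumaya algebra of degree $p$
\[\mathcal W(a,b):=R\langle x,y\rangle/(yx-xy-1,\ x^p-a,\ y^p-b).\]
It is split if $a=0$ or $b=0$. We will use the following result.

\begin{thm}[Erol--Valloni]\label{EV}
Let $K/k$ be finitely generated, and let $a_1,\dots,a_5\in K$ have linearly independent differentials. If $\mathcal W(a_i,a_j)$ is split over $K$ for all $i<j$, then $da_1\wedge\dots\wedge da_5\in\Omega^5_\nr(K)$.
\end{thm}

This is \cite[Theorem 1.1]{EV} for $p\geq5$, and \cite[Remark 3.3]{EV} for $p=3$. The hypothesis is stated there for the Brauer class of $a_i\,da_j$, which is the opposite of the class of $\mathcal W(a_i,a_j)$ by \cite[Lemma 4.5]{EV}.

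\section{A model of $B(A\rtimes G)$}\label{modelsec}

We first recall the construction of \cite[\S 4]{EV}. Identify $M_p(k)$ with $\mathcal W(0,0)$. For each of the ten pairs $1\leq i<j\leq5$, let $r\in\alpha_p^5$ act on this algebra by $x\mapsto x+r_i$ and $y\mapsto y+r_j$. This defines a homomorphism $\alpha_p^5\to\on{PGL}_p^{10}$. Pulling back $\on{SL}_p^{10}\to\on{PGL}_p^{10}$, we get a central extension
\[1\to\mu_p^{10}\to H\to\alpha_p^5\to1.\]
The group of Theorem \ref{classify} is
\[G:=H^\Gamma\rtimes\Gamma,\]
where $\Gamma$ permutes the factors by translation. It acts on $A$ through $\Gamma$.

Let $\alpha_p^5$ act diagonally on $\tilde Y:=\A^5\times(\PP^{p-1})^{10}$, by translation on the coordinates $u_1,\dots,u_5$ of $\A^5$. The action is free. Set $Y:=\tilde Y/\alpha_p^5$ and $a_i:=u_i^p$. Then
\[Y\to\A^5/\alpha_p^5=\on{Spec}k[a_1,\dots,a_5]\]
is a fiber product of ten Severi--Brauer schemes. The algebra indexed by $(i,j)$ is generated by $u_i\pm x$ and $u_j\pm y$, with a common sign depending on conventions, so it is $\mathcal W(a_i,a_j)$. In particular $Y$ is smooth over $\on{Spec}k[a_1,\dots,a_5]$, and $k(Y)$ splits all ten algebras. By Theorem \ref{EV},
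\begin{equation}\label{omega}
0\neq\omega:=da_1\wedge\dots\wedge da_5\in\Omega^5_\nr(k(Y)).
\end{equation}

We write $a_{\gamma,i}$ and $\omega_\gamma$ for the pullbacks of $a_i$ and $\omega$ from the factor of $Y^\Gamma$ indexed by $\gamma$. The $a_{\gamma,i}$ define a smooth projective morphism $Y^\Gamma\to\A^N$, where $N:=5|\Gamma|$. For a $\Gamma$-lattice $M$, set
\[X_M:=(T_M\times Y^\Gamma)/\Gamma,\qquad E_M:=k(T_M\times Y^\Gamma),\qquad F_M:=k(X_M).\]
The extension $E_M/F_M$ is Galois with group $\Gamma$. The generic fiber of $X_M\to X_0=Y^\Gamma/\Gamma$ is the $F_0$-torus split by $E_0$ with character lattice $M$.

\begin{lemma}\label{model}
If $M$ is as in \eqref{pres}, then $B(A\rtimes G)$ is stably birational to $X_M$.
\end{lemma}

\begin{proof}
Let $H$ act on $W:=(k\oplus k^5)\oplus(k^p)^{10}$, by $r\cdot(z,u)=(z,u+zr)$ on the first summand and through $\on{SL}_p^{10}$ on the second. Let $W^\circ$ be the open subset where $z$ and the ten vectors are non-zero. It is a $\G_m^{11}$-torsor over $\tilde Y$, and $\mu_p^{10}\subseteq H$ acts on it as a subgroup of $\G_m^{11}$. Thus $H$ acts freely on $W^\circ$, and $W^\circ/H\to Y$ is a torsor under the split torus $\G_m^{11}/\mu_p^{10}$. So $W^\circ/H$ is birational to $Y\times\A^{11}$.

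A permutation basis of $P$ embeds $T_P$ as an open subset of a representation $V_P$ of $A\rtimes\Gamma$, and $T_P/A=T_M$. Therefore $V_P\oplus W^\Gamma$ is a generically free representation of $A\rtimes G$, whose quotient by $A\times H^\Gamma$ is $\Gamma$-equivariantly birational to $T_M\times Y^\Gamma\times(\A^{11})^\Gamma$. The conclusion follows from the no-name lemma.
\end{proof}

\begin{lemma}\label{open}
There is a dense $\Gamma$-stable open subset $U_M\subseteq T_M\times Y^\Gamma$ such that $\rho(\Lambda(U_M))=\rho(M)$ and $\on{Pic}((U_M)_K)=0$ for every field extension $K/k$.
\end{lemma}

\begin{proof}
The degrees of a line bundle on the geometric fibers of $Y^\Gamma\to\A^N$ give an exact sequence
\[0\to\on{Pic}(Y^\Gamma_K)\to\Z^{10|\Gamma|}\to\on{Br}(\A^N_K).\]
Up to sign, the last map sends the basis to the classes of the $\mathcal W(a_{\gamma,i},a_{\gamma,j})$. On the coordinate plane of $a_{\gamma,i}$ and $a_{\gamma,j}$, all but one of these algebras split. The remaining one becomes the Weyl algebra, which is a domain, so its class has order $p$. It follows that the kernel of the last map is $p\Z^{10|\Gamma|}$. Hence $\on{Pic}(Y^\Gamma_K)$ is generated by the relative canonical bundles of the Severi--Brauer factors.

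Choose a dense open subset $Y'\subseteq Y$ on which the ten relative canonical bundles are trivial, and set $U_M:=T_M\times(Y')^\Gamma$. Then $\on{Pic}((U_M)_K)=0$, and $\Lambda(U_M)=M\oplus(\Lambda(Y')\otimes\Z[\Gamma])$.
\end{proof}

\section{Unramified forms and Galois covers}

In this section we show that the extension $E_M$ is determined by the field $F_M$.

\begin{prop}\label{cover}
Let $M$ and $M'$ be $\Gamma$-lattices, and let $F_M\subseteq F_{M'}$ be a $k$-embedding such that $F_{M'}/F_M$ is separable. Then $E_M\subseteq E_{M'}$ inside a separable closure of $F_{M'}$.

If moreover $F_M$ is algebraically closed in $F_{M'}$, then $E_{M'}=E_M\otimes_{F_M}F_{M'}$, and restriction from $E_{M'}$ to $E_M$ defines an automorphism $\sigma$ of $\Gamma$.
\end{prop}

The proof needs two lemmas. Let $D\subseteq\Omega^1_{E_M/k}$ be the $k$-span of the $da_{\gamma,i}$. Since $Y^\Gamma\to\A^N$ is smooth, the map $D\otimes_kE_M\to\Omega^1_{E_M/k}$ is injective.

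\begin{lemma}\label{constant}
We have $\Omega^j_\nr(E_M)\subseteq\bigwedge^j_kD$ for all $j$.
\end{lemma}

\begin{proof}
The variety $Z:=\PP^r\times Y^\Gamma$, where $r$ is the rank of $M$, is a smooth model of $E_M$. \'Etale locally on $\A^N$, it is the product of $\A^N$ with some projective spaces. These have no global forms of positive degree, so every regular form on $Z$ is pulled back from $\A^N$. Thus any $\eta\in\Omega^j_\nr(E_M)$ can be written as $\eta=\sum_If_I(a)\,da_I$, with polynomials $f_I$.

Translations of $\A^5$ commute with the action of $\alpha_p^5$ on $\tilde Y$. We obtain an action $\mu:\G_a^N\times Z\to Z$ which lies over $(c,a)\mapsto a+c^p$, the power being taken coordinatewise. The form
\[\mu^*\eta=\sum_If_I(a+c^p)\,da_I\]
is unramified, and so it is regular on $\PP^N\times Z$. By the previous argument, applied to $\PP^N\times Z$, its coefficients do not depend on $c$. Therefore each $f_I$ is constant.
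\end{proof}

The \emph{support} of an element $\theta\in\bigwedge^jU$ is the smallest subspace $S\subseteq U$ such that $\theta\in\bigwedge^jS$. It is the image of the contraction map $\bigwedge^{j-1}U^*\to U$, so it commutes with extension of scalars. The following is a version of the classical uniqueness of direct sum decompositions for tensors of degree at least three.

\begin{lemma}\label{decompose}
Let $D$ be a finite-dimensional $k$-vector space, $L/k$ a field extension, and $U$ a finite-dimensional $L$-vector space containing $D\otimes_kL$. Let $U_1,\dots,U_n\subseteq U$ be $5$-dimensional subspaces whose sum is direct, and let $0\neq\theta_s\in\bigwedge^5U_s$. If $\theta:=\sum_s\theta_s$ belongs to $\bigwedge^5_kD$, then so does every $\theta_s$.
\end{lemma}

\begin{proof}
We may assume that $L$ is algebraically closed. If $S\subseteq D$ is the support of $\theta$ over $k$, then $S\otimes_kL=\bigoplus_sU_s$. Write $\lambda\in S^*\otimes_kL$ as $\sum_s\lambda_s$, with $\lambda_s\in U_s^*$. The contraction $\iota_\lambda\theta=\sum_s\iota_{\lambda_s}\theta_s$ is a sum of decomposable $4$-vectors with independent supports. Its support therefore has dimension $4\cdot\#\{s:\lambda_s\neq0\}$.

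Let $\Sigma\subseteq S^*$ be the closed subset where this dimension is at most $4$. It is defined over $k$, and the irreducible components of $\Sigma_L$ are the $U_s^*$. Since $k$ is algebraically closed, these components are defined over $k$. Hence $S=\bigoplus_sS_s$ with $U_s=S_s\otimes_kL$, and $\theta_s$ is the component of $\theta$ in $\bigwedge^5_kS_s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
By \eqref{omega}, the form $\omega_1$ is unramified on $E_M$. By Lemma \ref{trace},
\[\theta:=\sum_{\gamma\in\Gamma}\omega_\gamma=\on{Tr}_{E_M/F_M}(\omega_1)\in\Omega^5_\nr(F_M).\]
Its pullback to $E_{M'}$ is again unramified. By Lemma \ref{constant}, it belongs to $\bigwedge^5_kD'$, where $D'\subseteq\Omega^1_{E_{M'}/k}$ is the analogue of $D$.

Let $L$ be a separable closure of $F_{M'}$, and embed $E_M$ and $E_{M'}$ in $L$, over $F_M$ and $F_{M'}$ respectively. The field $L$ is separable over both, so $D\otimes_kL$ and $D'\otimes_kL$ inject into $\Omega^1_{L/k}$. In particular, the $\omega_\gamma$ are non-zero decomposable forms on $L$ with independent supports. By Lemma \ref{decompose}, each $\omega_\gamma$ lies in $\bigwedge^5_kD'$, and so is fixed by $\on{Gal}(L/E_{M'})$.

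On the other hand, this group acts on $E_M$ through $\on{Gal}(E_M/F_M)=\Gamma$, which permutes the distinct forms $\omega_\gamma$ simply transitively. It must then act trivially on $E_M$, that is, $E_M\subseteq E_{M'}$.

If $F_M$ is algebraically closed in $F_{M'}$, then $E_M\otimes_{F_M}F_{M'}$ is a field of degree $|\Gamma|$ over $F_{M'}$. It is contained in $E_{M'}$, and so it equals $E_{M'}$.
\end{proof}

\section{Proof of Theorem \ref{classify}}

Choose lattices $M$ and $M'$ for $A$ and $A'$ as in \eqref{pres}. By Lemma \ref{model}, we may replace the classifying spaces by $X_M$ and $X_{M'}$. Adding a trivial summand to a lattice multiplies the corresponding variety by $\G_m$ and does not change the flasque class. We use this to absorb factors $\A^m$. Note also that $X_{\sigma^*M}\cong X_M$ for $\sigma\in\on{Aut}(\Gamma)$, by relabeling the factors of $Y^\Gamma$.

\begin{proof}[Proof of Theorem \ref{classify}]
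(a). Assume (iii). After replacing $M$ by $\sigma^*M$, the generic fibers of $X_M$ and $X_{M'}$ over $X_0$ are tori with the same flasque class. They are stably birational over $F_0$, and (i) follows. Clearly (i) implies (ii).

Assume (ii). We may suppose that $X_{M'}$ is birational to $X_M\times Z$, with $Z$ smooth. Then $F_{M'}/F_M$ is a regular extension. By Proposition \ref{cover} we have
\[k(U_{M'})=k(U_M\times Z),\]
where $\Gamma$ acts on the right through an automorphism $\sigma$ on $U_M$, and trivially on $Z$. Hence $U_{M'}$ and $U_M\times Z$ have a common dense $\Gamma$-stable open subset $V$.

By Lemma \ref{open}, $\on{Pic}((U_M)_{k(Z)})=0$. After shrinking $Z$, and $V$ accordingly, every prime divisor of $U_M\times Z$ in the complement of $V$ is principal. The same holds in $U_{M'}$, because $\on{Pic}(U_{M'})=0$. Applying \eqref{units} twice, we get
\[\rho(M')=\rho(\Lambda(U_{M'}))=\rho(\Lambda(V))=\rho\bigl(\sigma^*\Lambda(U_M)\oplus\Lambda(Z)\bigr)=\sigma^*\rho(M).\]
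The last equality holds because $\Gamma$ acts trivially on $\Lambda(Z)$. This proves (iii).

(b). Suppose that $\sigma^*\rho(M)\leq\rho(M')$. We may assume that $\sigma=1$. Every flasque lattice is a quotient of a free one, so $\rho(M')=\rho(M\oplus M'')$ for some lattice $M''$. As above, $X_{M'}$ is stably birational to $X_{M\oplus M''}$. The generic fiber of $X_{M\oplus M''}\to X_M$ is a torus over an infinite field, so its rational points are dense. Thus $X_M$ is a stable retract of $X_{M'}$.

Conversely, let $r:X_{M'}\dashrightarrow X_M$ be a dominant map whose generic fiber has a dense set of rational points. This fiber is geometrically integral, so Proposition \ref{cover} applies. There are dense $\Gamma$-stable open subsets $V\subseteq U_M$ and $V'\subseteq U_{M'}$, on which $\Gamma$ acts freely, such that $r$ restricts to a morphism $V'/\Gamma\to V/\Gamma$ and
\[V'=V\times_{V/\Gamma}(V'/\Gamma).\]
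Here $\Gamma$ acts on $V$ through an automorphism $\sigma$.

By density, $V'/\Gamma\to V/\Gamma$ has a rational section. Pulling it back to $V$, we find a dense $\Gamma$-stable open subset $V_1\subseteq V$ and equivariant morphisms $V_1\to V'\to V$ whose composite is the inclusion. By \eqref{units}, the composite
\[\Lambda(V)\to\Lambda(V')\to\Lambda(V_1)\]
is injective with permutation cokernel. Lemma \ref{summand} now gives
\[\sigma^*\rho(M)=\rho(\Lambda(V))\leq\rho(\Lambda(V'))=\rho(M').\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{examples}}

In both parts $\Gamma$ will have cyclic Sylow subgroups. By a theorem of Endo and Miyata \cite[Theorem 1.5]{EM}, every flasque $\Gamma$-lattice is then invertible. So $\rho\leq0\leq\rho'$ for any two flasque classes. By Theorem \ref{classify}(b), all the spaces $B(A\rtimes G)$ are stable retracts of one another. By Theorem \ref{classify}(a), it remains to distinguish flasque classes up to $\on{Aut}(\Gamma)$.

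\begin{proof}[Proof of Theorem \ref{examples}]
(a). This is Swan's computation. Let $\Gamma=\langle s\rangle$ have order $23$, and let it act on $A=\mu_{47}$ so that $s$ is multiplication by $2$ on $\hat A=\Z/47\Z$. In \eqref{pres} we may take $M=(47,s-2)\subseteq\Z[\Gamma]$. Its index is prime to $23$, so $M$ is projective. If $\rho(M)=0$, it follows that $M\oplus P\cong P'$ for some permutation lattices $P$ and $P'$.

For a $\Gamma$-lattice $L$, the sublattice $(1-s)L$ is a module over $\Z[\zeta_{23}]$, and it is free if $L$ is permutation. For $L=M$ it is isomorphic to the ideal $\mathfrak q=(47,\zeta_{23}-2)$ of norm $47$. Thus $\mathfrak q$ would be stably free, and hence principal. The norm of a generator down to $\Q(\sqrt{-23})$ would give integers $x,y$ with $x^2+23y^2=188$. There are none. Hence $\rho(\mu_{47})\neq0$, whereas the trivial group has flasque class $0$.

(b). Let $\Gamma=\F_5\rtimes\F_5^\times$, acting on $\Z^5$ by permuting a basis $e_i$, $i\in\F_5$. Set $e:=\sum_ie_i$ and $J:=\Z^5/\Z e$, so that $T:=T_J$ is the norm one torus. Define
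\[G_m:=T[5]^m\rtimes G.\]
The kernel of $\Z^5\to J/5J$ is
\[5\Z^5+\Z e=\langle5e_i-e\rangle_{i\in\F_5}\oplus\Z e\cong J\oplus\Z,\]
an instance of \cite[Proposition 3.1]{Sca}. Therefore $\rho(T[5]^m)=m\rho(J)$.

We separate these classes as in the proof of \cite[Proposition 2.2]{GLX}. Let $S=\F_5$ be the normal Sylow subgroup of $\Gamma$, and let $\chi:\Gamma/S\to\F_5^\times$ be the character given by conjugation on $S$. For a $\Gamma$-lattice $L$, the Tate cohomology group $\hat H^0(S,L)$ is a semisimple $\F_5[\Gamma/S]$-module. Let $\delta(L)$ be the multiplicity of $\chi^{-1}$ in it, minus that of $\chi$.

If $L$ is permutation, then $\hat H^0(S,L)$ is the permutation module on the basis elements fixed by $S$. It is self-dual, so $\delta(L)=0$. Thus $\delta$ is an additive function on flasque classes. It is invariant under $\on{Aut}(\Gamma)$, because $S$ and $\chi$ are.

Let $0\to J\to P\to C\to0$ be a flasque resolution. Since $J^S=0$ and $H^1(S,P)=0$, we have an exact sequence
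\[0\to\hat H^0(S,P)\to\hat H^0(S,C)\to H^1(S,J)\to0.\]
Moreover $H^1(S,J)\cong H^2(S,\Z)\cong\on{Hom}(S,\Q/\Z)$, on which $\Gamma/S$ acts by $\chi^{-1}$. So $\delta(\rho(J))=1$, and $\delta(\rho(T[5]^m))=m$ for every $m\geq0$.
\end{proof}

\begin{rmk}
Let $T$ be a torus over any field, split by a Galois extension with group $\Gamma$, and let $A_d$ be the diagonalizable $k$-group with character module $\hat T/d\hat T$. Theorem \ref{classify} transfers both versions of the Noether Problem for $T[d]$, studied in \cite{Sca}, to the algebraically closed field $k$. Namely, $BT[d]$ is stably rational if and only if $B(A_d\rtimes G)$ is stably birational to $BG$. It is retract rational if and only if $B(A_d\rtimes G)$ is a stable retract of $BG$.
\end{rmk}

\end{document}
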